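# A curve and its local Calabi–Yau threefolds have the same descendant Gromov–Witten theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a smooth projective curve of any genus, possibly with orbifold points. Let $X$ be the Calabi–Yau threefold $\mathrm{Tot}(K_CL^{-1}\oplus L)$ with the anti-diagonal action, where $L$ comes from the coarse curve. We prove that an explicit invertible change of times identifies the full descendant potentials of $X$ and $C$ in every genus and degree. For curves without orbifold points, we also classify the equivariant sums of line bundles, of any rank, for which a change of this type exists.

## 1. Introduction

### 1.1. Previous results

Liu, Yang, Zhang and Zhou [LYZZ] conjectured that explicit affine changes of times turn the descendant potential of the resolved conifold $\mathcal O_{\mathbb P^1}(-1)^{\oplus2}$ into that of $\mathbb P^1$. They made one conjecture for the diagonal action and one for the anti-diagonal action, and proved both in genus zero.

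The best result I know of is due to Xiong, Yu and Zhou [XYZ]. They proved the anti-diagonal conjecture in all genera. They also proved the diagonal one after inserting the Hodge class $\Lambda_g^\vee(1)^{-2}$, where $\Lambda^\vee_g(1)=\sum_j(-1)^j\lambda_j$. Their proof compares spectral curves and relies on semisimple reconstruction. A related genus-zero duality for ADE resolutions is proved in [BMS].

### 1.2. Notation

Let $C$ be a smooth connected complex projective curve, possibly with finitely many orbifold points. Let $\omega$ be the class of an ordinary point, and put $\chi=\deg T_C$ and $\rho=\chi\omega$.

Fix a basis of the Chen–Ruan cohomology $H$ consisting of $1$, $\omega$, bases of $H^{1,0}$ and $H^{0,1}$, and the units of the twisted sectors. For a basis vector $\phi$, set

- $p(\phi)=0$ if $\phi=1$ or $\phi\in H^{0,1}$;
- $p(\phi)=1$ if $\phi=\omega$ or $\phi\in H^{1,0}$;
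- $p(\phi)=\mathrm{age}(\phi)$ on a twisted sector.

Put $\deg(z^m\phi)=m+p(\phi)$. Multiplication by $\omega$ kills every basis vector except $1$.

Let $E=\bigoplus_iL_i$ be a sum of line bundles on $C$. A torus scales $L_i$ with weight $\kappa_i$, which we specialise to a nonzero complex number. Put $V_i=R\pi_*f^*L_i$. For $\mathbf t=\sum t_mz^m$ with $t_m\in H$, the descendant potentials of the total space of $E$ are

$$F^E_{g,d}(\mathbf t)=\sum_n\frac1{n!}\int_{[\overline{\mathcal M}_{g,n}(C,d)]^{\rm vir}}\frac{\prod_{j=1}^n\sum_m\psi_j^m\,\mathrm{ev}_j^*t_m}{\prod_ie_T(V_i)} .$$

The case $E=0$ is written $F^C_{g,d}$.

A *triangular change of times* is a substitution

$$\mathbf t(\mathbf s)=\mathbf s+\sum_{k\ge1}(A_k\mathbf s+v_k).\tag{1}$$

Here $A_k$ is a parity-preserving linear map of $H[z]$ that raises degree by $k$, and $v_k\in H[z]$ is even of degree $k+1$. These changes form a group.

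### 1.3. New results

**Theorem A.** *Let $L$ be a line bundle of degree $b$ pulled back from the coarse curve of $C$. Let $X=(K_C\otimes L^{-1})\oplus L$, with weights $(1,-1)$. Define a linear map by*

$$M(z^m\phi)=\frac{\bigl(1-(\chi+b)\omega\bigr)\,z^m\phi}{\prod_{j=0}^m\bigl(1-\chi\omega-(j+p(\phi))z\bigr)},$$

*expanded in $z$ and $\omega$. Then for all $g,d\ge0$,*

$$F^X_{g,d}\bigl(z+M(\mathbf s-z)\bigr)=(-1)^{g-1+bd}\,F^C_{g,d}(\mathbf s).$$

This change of times is triangular. So every descendant invariant of $X$ is a finite linear combination of descendant invariants of $C$ of the same genus and degree, and conversely.

The two identities of [XYZ] are the cases $C=\mathbb P^1$ with $b=-1$ and $b=0$ (Section 5). Theorem A also covers:

- curves of positive genus, including odd insertions, where quantum cohomology is not semisimple;
- all orbifold curves as above. For example, taking $C=[\mathbb P^1/G]$ with $G$ dihedral, tetrahedral, octahedral or icosahedral gives the non-toric threefolds $[T^*\mathbb P^1/G]\times\mathbb C$.

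The second theorem determines exactly when such a correspondence exists. Let $E_\kappa$ be the sum of the $L_i$ of weight $\kappa$.

**Theorem B.** *Suppose $C$ has no orbifold points, and let $E=\bigoplus L_i$ have any rank. There is a triangular change of times with*

$$\prod_i\kappa_i^{\,1-g+d\deg L_i}\cdot F^E_{g,d}(\mathbf t(\mathbf s))=F^C_{g,d}(\mathbf s)\quad\text{for all }g,d\tag{2}$$

*if and only if both of the following hold:*

1. *$\operatorname{rk}E_\kappa=\operatorname{rk}E_{-\kappa}$ for every $\kappa$.*
2. *$\deg E_\kappa+\deg E_{-\kappa}=0$ for every pair $\{\kappa,-\kappa\}$, except possibly one pair, for which the sum is $\deg K_C$.*

For threefolds the condition is $\kappa_1+\kappa_2=0$ and $\deg E\in\{0,\deg K_C\}$. In particular, the diagonal conjecture of [LYZZ] is false without the Hodge twist, and no other triangular change of times repairs it.

The proof of Theorem A shows that the correspondence is equivalent to the Virasoro constraints $L_k$, $k\geq 1$, for $C$. The idea of matching a Virasoro group element with a Givental group element, up to a linear change of variables, appears for Hodge integrals in work of Alexandrov [A] and Liu–Wang [LW].

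For curves without orbifold points, the proofs use only published results. For general orbifold curves, Theorem A uses the Virasoro theorem of the preprint [HJKLTW].

## 2. Preliminaries and quoted results

### 2.1. Grading

Write $c_x=\sum x^kc_k$ for the Chern polynomial, so that $e_T(V_i)=\kappa_i^{\operatorname{rk}V_i}c_{1/\kappa_i}(V_i)$. Let $u$ be a formal parameter. Define $F^{E,u}_{g,d}$ by replacing each $e_T(V_i)$ with $c_{u/\kappa_i}(V_i)$, and put

$$Z^E_u=\exp\sum_{g,d}\hbar^{g-1}Q^dF^{E,u}_{g,d}.$$

At $u=0$ this is the partition function $Z_C$ of $C$.

Give $u$, $\hbar$, $Q$ the weights $1$, $-2$, $-\chi$. Give the coordinate of $z^m\phi$ the weight $\deg(z^m\phi)-1$. The virtual class is algebraic, of dimension $2g-2+n+d\chi-\sum\mathrm{age}$. Hence $Z_u^E$ has weight zero.

Insert $u^k$ in front of the $k$-th term of (1). The resulting substitution preserves weights, so each coefficient of $F^{E,u}_{g,d}(\mathbf t(\mathbf s))$ is a monomial in $u$. Thus all sums that occur at $u=1$ are finite. Moreover, the identity $F^{E,u}_{g,d}(\mathbf t(\mathbf s))=F^C_{g,d}(\mathbf s)$ holds at $u=1$ if and only if it holds for formal $u$.

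### 2.2. Quantization

We use Givental's formalism [G]. Let $\mathcal H=H[z,z^{-1}][[u]]$, with symplectic form $\Omega(f,g)=\operatorname{Res}_{z=0}(f(-z),g(z))\,dz$. It splits as $\mathcal H_+\oplus\mathcal H_-$ into non-negative and negative powers of $z$. We regard $Z_C$ as a function of $\mathbf q=\mathbf s-z\in\mathcal H_+$.

Let $A$ be an even, infinitesimally symplectic operator preserving $\mathcal H_+$. The quantization $\widehat A$ of the Hamiltonian $\frac12\Omega(Af,f)$ is the vector field $-\partial_{A\mathbf q}$ plus a second-order operator with constant coefficients. For such operators $[\widehat A,\widehat{A'}]=\widehat{[A,A']}$.

Suppose $N=1+O(u)$ is symplectic and preserves both $\mathcal H_+$ and $\mathcal H_-$. Put $(N^*Z)(\mathbf q)=Z(N\mathbf q)$. The chain rule gives

$$N^*\widehat A=(N^{-1}AN)^{\wedge}\,N^*,\qquad \partial_u(N^*)=-(N^{-1}\partial_uN)^{\wedge}\,N^*.\tag{3}$$

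### 2.3. Virasoro constraints

Write $(a)_k=a(a+1)\cdots(a+k-1)$. For $k\geq-1$ define

$$\ell_k(z^m\phi)=\bigl(m+p(\phi)+\rho/z\bigr)_{k+1}\,z^{m+k}\phi .$$

These are Givental's infinitesimally symplectic operators $\ell_{-1}=z^{-1}$ and $\ell_k=\ell_0(z\ell_0)^k$. They satisfy $[\ell_j,\ell_k]=(k-j)\ell_{j+k}$.

**Theorem V** ([OP]; [HJKLTW] for orbifold curves). *For all $k\ge1$, $\widehat\ell_kZ_C=0$.*

The operators $L_k$ written out in those papers are $-\widehat\ell_k$ at $\hbar=1$.

### 2.4. Quantum Riemann–Roch

We have $c_x(V)^{-1}=\exp\sum_{k\ge1}(-x)^k(k-1)!\,\mathrm{ch}_k(V)$. Let $a_i\in[0,1)$ be the age of $L_i$, regarded as a locally constant function on the inertia stack. Let $B_k(a)$ be the Bernoulli polynomials, and $B_k=B_k(0)$. Put

$$\log\Delta^E_u=\sum_i\left[\sum_{k\ge1}\Bigl(\frac{-u}{\kappa_i}\Bigr)^k\frac{B_{k+1}(a_i)}{k(k+1)}z^k+c_1(L_i)\sum_{m\ge1}\Bigl(\frac u{\kappa_i}\Bigr)^{2m}\frac{B_{2m}}{2m}z^{2m-1}\right].\tag{4}$$

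Multiplication by this series is infinitesimally symplectic. Define $\mathcal D_u^E(\mathbf q)=Z^E_u(\mathbf t)$ through the twisted dilaton shift

$$\mathbf q=\bigl(1-\tfrac12u\sigma\omega\bigr)(\mathbf t-z),\qquad\sigma=\sum_i\frac{\deg L_i}{\kappa_i}.\tag{5}$$

**Theorem QRR** ([CG, Theorem 1], [Ts, Theorem 1]; see also [To] for several summands).

$$\mathcal D^E_u=\exp\bigl(\widehat{\log\Delta^E_u}\bigr)Z_C .$$

The general theorem contains a scalar factor, which here is a power series in $u$ with constant term $1$. Both sides of the displayed formula have weight zero, so this factor is $1$.

## 3. An operator identity

Define $G_m(a)\in\mathbb C[a][[uz]]$ for all $m\in\mathbb Z$ by

$$G_{-1}=1,\qquad G_{m-1}(a)=\bigl(1-uz(a+m)\bigr)G_m(a).\tag{6}$$

For $m\ge0$ this gives

$$G_m(a)=\prod_{j=0}^m\bigl(1-uz(a+j)\bigr)^{-1},\qquad G_{-m-1}(a)=\prod_{j=1}^m\bigl(1-uz(a-j)\bigr).$$

**Lemma 1.** *We have*

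$$S(a):=\sum_{k\ge1}\frac{(-uz)^{k-1}}{k(k+1)}(a-1)_{k+1}\,G_{k-1}(a)=\sum_{k\ge1}\frac{B_{k+1}(a)-B_{k+1}}{k+1}(uz)^{k-1}.$$

*Proof.* Put $x=uz$. By (6) and the relation $G_{k-1}(a+1)=(1-xa)G_k(a)$, the $k$-th term of $S(a+1)-S(a)$ is

$$\frac{(-x)^{k-1}(a)_kG_k(a)}{k(k+1)}\bigl(k+1-x(a+k)\bigr).$$

This equals $T_k-T_{k+1}$, where $T_k=(-x)^{k-1}(a)_kG_{k-1}(a)/k$. Hence

$$S(a+1)-S(a)=T_1=\frac a{1-xa}.$$

The right side of the lemma has the same difference, because $B_{k+1}(a+1)-B_{k+1}(a)=(k+1)a^k$. Both sides vanish at $a=0$, and their coefficients are polynomials in $a$. So they are equal. ∎

Now take $X$ as in Theorem A. On a twisted sector of age $p$, the two summands have ages $1-p$ and $0$. Their first Chern classes add up to $-\rho$. For $k\ge1$ we have $B_{k+1}(1-p)=(-1)^{k+1}B_{k+1}(p)$ and $B_{k+1}(1)=B_{k+1}$. So (4) gives

$$\Theta:=\partial_u\log\Delta^X_u=-\sum_{k\ge1}\frac{B_{k+1}(p)-B_{k+1}}{k+1}u^{k-1}z^k-\rho\sum_{m\ge1}B_{2m}(uz)^{2m-1}.\tag{7}$$

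The first sum vanishes on the untwisted sector.

Define two more operators on $\mathcal H$:

$$\ell=\sum_{k\ge1}\frac{(-u)^{k-1}}{k(k+1)}\,\ell_k,$$

$$N(z^m\phi)=\bigl(1-\tfrac12u\rho\bigr)\,G_m\bigl(p(\phi)+\rho/z\bigr)\,z^m\phi\qquad(m\in\mathbb Z).$$

**Proposition 2.** *The operator $N=1+O(u)$ preserves $\mathcal H_+$ and $\mathcal H_-$, is symplectic, and satisfies*

$$\partial_uN=N\ell+\Theta N.\tag{8}$$

*Proof.* The series $G_m(p+\rho/z)$ contains no negative powers of $z$. For $m<0$ it is a polynomial in $z$ of degree at most $-m-1$. So $N$ preserves $\mathcal H_+$ and $\mathcal H_-$.

The operator $\rho/z$ commutes with each $\ell_k$, because it preserves degree. It commutes with $N$, because $G_m(0)=G_{m-1}(1)$ for all $m$. So when we apply these operators to $z^m\phi$, we may treat $a=p(\phi)+\rho/z$ as a scalar.

Put $P=\ell_{-1}+u\ell_0$. By (6),

$$NP(z^m\phi)=\bigl(1-\tfrac12u\rho\bigr)\bigl(G_{m-1}(a)+uz(a+m)G_m(a)\bigr)z^{m-1}\phi=z^{-1}N(z^m\phi).$$

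Thus $P=N^{-1}z^{-1}N$. Differentiating in $u$ gives $[P,N^{-1}\partial_uN]=\ell_0$. On the other hand,

$$[P,\ell]=\sum_{k\ge1}\frac{(-u)^{k-1}}{k}\ell_{k-1}-\sum_{k\ge1}\frac{(-u)^k}{k+1}\ell_k=\ell_0 .$$

So $N^{-1}\partial_uN-\ell$ commutes with $P$. Equivalently, $D=(\partial_uN-N\ell)N^{-1}$ commutes with $z^{-1}$, and hence with $z$.

Equation (8) says that $D=\Theta$. Both operators are linear over $\mathbb C[z^{\pm1}][[u]]$. It therefore suffices to compare them on the generators $N(z^{-1}\phi)=(1-\frac12u\rho)z^{-1}\phi$.

Since $\ell_k(z^{-1}\phi)=(a-1)_{k+1}z^{k-1}\phi$ and $\rho^2=0$, we get

$$D\,N(z^{-1}\phi)=-\bigl(\tfrac12\rho+zS(a)\bigr)N(z^{-1}\phi).$$

If $\phi\ne1$, then $\rho$ acts as zero and $a=p(\phi)$. Lemma 1 then gives exactly (7).

If $\phi=1$, then $a=\rho/z$ and $B_{k+1}(a)-B_{k+1}=(k+1)B_k\,\rho/z$. By Lemma 1 and $B_1=-\frac12$,

$$\tfrac12\rho+zS(a)=\tfrac12\rho+\rho\sum_{k\ge1}B_k(uz)^{k-1}=\rho\sum_{m\ge1}B_{2m}(uz)^{2m-1}.$$

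This again agrees with (7), and (8) follows.

Finally, put $\Omega_u(f,g)=\Omega(Nf,Ng)$. Since $\Theta$ is infinitesimally symplectic, (8) gives

$$(\partial_u\Omega_u)(f,g)=\Omega_u(\ell f,g)+\Omega_u(f,\ell g),\qquad\Omega_0=\Omega .$$

The constant form $\Omega$ solves the same equation, because $\ell$ is infinitesimally symplectic. A power series solution is determined by its initial value, so $\Omega_u=\Omega$. ∎

## 4. Proof of Theorem A

The coefficients of $\log\Delta_u^X$ commute with each other, so Theorem QRR gives $\partial_u\mathcal D^X_u=\widehat\Theta\,\mathcal D^X_u$. Put $W_u=N^*\mathcal D^X_u$. By (3) and Proposition 2,

$$\partial_uW_u=\bigl(N^{-1}\Theta N-N^{-1}\partial_uN\bigr)^{\wedge}W_u=-\widehat\ell\;W_u,\qquad W_0=Z_C.\tag{9}$$

By Theorem V, the constant family $Z_C$ also solves (9). Hence

$$\mathcal D^X_u(N\mathbf q)=Z_C(\mathbf q).\tag{10}$$

For $X$ we have $\sigma=-\chi-2b$. By (5), the point $N(\mathbf s-z)$ corresponds to

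$$\mathbf t=z+\bigl(1-u(\tfrac12\chi+b)\omega\bigr)N(\mathbf s-z).$$

At $u=1$ this is $z+M(\mathbf s-z)$. Taking logarithms in (10) gives $F^{X,1}_{g,d}(\mathbf t)=F^C_{g,d}(\mathbf s)$.

The summand $L$ has weight $-1$, and $R\pi_*f^*L$ has rank $1-g+bd$. So $F^X_{g,d}=(-1)^{g-1+bd}F^{X,1}_{g,d}$, which proves the theorem. ∎

**Remark.** Equation (9) does not use Theorem V. If Theorem A holds, then $W_u$ is constant, so $\widehat\ell Z_C=0$. The coefficient of $u^{k-1}$ in this equation is a nonzero multiple of $\widehat\ell_kZ_C$. Thus Theorem A is equivalent to Theorem V.

## 5. The form conjectured by Liu, Yang, Zhang and Zhou

Write $\mathbf q=\mathbf s-z=\sum q_nz^n$, and define

$$M'(z^n\phi)=\frac{\bigl(1-(\chi+b)\omega\bigr)\phi}{n!\,\bigl(1-\chi\omega-(n+p(\phi))z\bigr)} .$$

**Corollary 3.** *In the setting of Theorem A, as formal series centred at $\mathbf s=1$,*

$$F^C_{g,d}(\mathbf s)=(-1)^{g-1+bd}F^X_{g,d}(z+M'\mathbf q)+\frac{\delta_{g0}\delta_{d0}}2\sum_{m,n\ge0}\frac{(q_m,q_n)}{(m+n+1)\,m!\,n!}.$$

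*Proof.* By the grading, the coefficient in $F^C_{g,d}$ of each monomial in the other variables is a polynomial in the coordinate of $1$. So we may integrate the string equation along the path $[e^{\tau/z}\mathbf q]_+$, $0\le\tau\le1$. This path carries $1-z$ to $-z$. With $q(\tau)=\sum q_n\tau^n/n!$, we obtain

$$F^C_{g,d}(\mathbf s)=F^C_{g,d}\bigl(z+[e^{1/z}\mathbf q]_+\bigr)+\frac{\delta_{g0}\delta_{d0}}2\int_0^1(q(\tau),q(\tau))\,d\tau .$$

By Theorem A, it remains to show that $M[e^{1/z}\mathbf q]_+=M'\mathbf q$. At $u=1$, relation (6) makes the following sum telescope:

$$\bigl(1-z(a+n)\bigr)\sum_{m=0}^n\frac{z^mG_m(a)}{(n-m)!}=\sum_{m=0}^n\frac{z^mG_{m-1}(a)-(n-m)z^{m+1}G_m(a)}{(n-m)!}=\frac1{n!}.$$

Taking $a=p(\phi)+\rho/z$ finishes the proof. ∎

For $C=\mathbb P^1$ we have

$$M'(z^n)=\sum_k\frac{n^k}{n!}\bigl(1+(2k-b)\omega\bigr)z^k,\qquad M'(z^n\omega)=\sum_k\frac{(n+1)^k}{n!}\,\omega z^k .$$

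**The case $b=-1$.** Here $X$ is the anti-diagonal resolved conifold. Multiply the coordinate of $z^n\phi$ by $(\sqrt{-1})^{\,n+p(\phi)-1}$. By the grading, this multiplies $F^{\mathbb P^1}_{g,d}$ by $(-1)^{g-1+d}$. Corollary 3 becomes

$$F_g^{\mathbb P^1}(\mathbf s)=F^X_g(\mathbf t_{\rm ad}(\mathbf s))+\delta_{g0}A_{\rm ad}(\mathbf s),$$

with $\mathbf t_{\rm ad}$ and $A_{\rm ad}$ as in [LYZZ]. This is the anti-diagonal identity of [XYZ, Theorem 1.1].

**The case $b=0$.** Now $z+M'\mathbf q$ is $\mathbf t_{\rm di}(\mathbf s)$ of [LYZZ], and the quadratic term is their $A_{\rm di}(\mathbf s)$. The Euler sequence gives $\mathcal O(-1)^{\oplus2}=\mathcal O(-2)+\mathcal O$ in K-theory. Mumford's relation $c(\mathbb E)c(\mathbb E^\vee)=1$ then shows that $(-1)^{g-1}F^X_g$ is the diagonal conifold potential with $\Lambda_g^\vee(1)^{-2}$ inserted. This is the other identity of [XYZ, Theorem 1.1]. So their Hodge-twisted theory is, up to sign, the theory of $T^*\mathbb P^1\times\mathbb C$.

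The proof of Corollary 3 is reversible. Hence the untwisted diagonal conjecture of [LYZZ] is an instance of (2) with $\kappa_1=\kappa_2=1$, which Theorem B excludes.

## 6. Proof of Theorem B

By Section 2.1, condition (2) says that $F^{E,u}_{g,d}(\mathbf t(\mathbf s))=F^C_{g,d}(\mathbf s)$, with the powers of $u$ inserted in (1). Put

$$\alpha_m=\sum_i\kappa_i^{1-2m},\qquad\beta_m=\sum_i\kappa_i^{-2m}\deg L_i .$$

The sequences $(x^m)_{m\ge1}$ for distinct nonzero $x$ are linearly independent. So conditions 1 and 2 together are equivalent to the existence of $\gamma\in\mathbb C$ with

$$\alpha_m=0,\qquad\beta_m=-\chi\gamma^{2m}\qquad\text{for all }m\ge1.\tag{11}$$

### Sufficiency

Assume (11). Then (4) gives $\Delta^E_u=\Delta^X_{\gamma u}$, and so $\mathcal D^E_u=\mathcal D^X_{\gamma u}$. Both (5) and the substitution in (10) are triangular. Combining them gives (2).

### Necessity

Assume that (2) holds and (11) fails. We derive a contradiction using only $d=0$ and even insertions. Write $F_g$ for this part of the genus-$g$ potential of $C$.

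In degree zero the moduli space is $\overline{\mathcal M}_{g,n}\times C$. Its virtual class is $(-1)^g(\lambda_g-\chi\omega\lambda_{g-1})$, and $V_i=(1-\mathbb E^\vee)\otimes L_i$.

Write $\mathrm{ch}_j=\mathrm{ch}_j(\mathbb E)$. By Mumford's relation, $\mathrm{ch}_j=0$ for even $j>0$. We use the following evaluations from [FP]:

$$\int_{\overline{\mathcal M}_g}\lambda_g\,\mathrm{ch}_{2g-3}=\frac{(-1)^g}{(2g-3)!}\int_{\overline{\mathcal M}_g}\lambda_g\lambda_{g-1}\lambda_{g-2}\ne0\qquad(g\ge2),\tag{12}$$

$$\int_{\overline{\mathcal M}_{2,1}}\psi^3\lambda_1=\frac1{480},\qquad\int_{\overline{\mathcal M}_{2,1}}\psi^2\lambda_2=\frac7{5760}.\tag{13}$$

**Step 1: reduction to a vector field.** In degree zero, the logarithm of the twisting class $\prod_ic_{u/\kappa_i}(V_i)^{-1}$ is

$$u(g-1)\sigma\omega+\sum_{m\ge1}\Bigl(-(2m-2)!\,\alpha_mu^{2m-1}+(2m-1)!\,\beta_mu^{2m}\omega\Bigr)\mathrm{ch}_{2m-1}.\tag{14}$$

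If $\chi\neq0$, choose $\gamma$ with $\beta_1=-\chi\gamma^2$. If $\chi=0$, put $\gamma=0$. Let $E'$ be $K_C\oplus\mathcal O$ with weights $\pm1/\gamma$, or $E'=0$ if $\gamma=0$.

Adding $\mathcal O(\mathrm{pt})\oplus\mathcal O(-\mathrm{pt})$ with weights $(\kappa,-\kappa)$ changes $\sigma$ by $2/\kappa$ and leaves all $\alpha_m,\beta_m$ unchanged. So we may arrange that $E'$ satisfies (11) and has the same $\sigma$ as $E$.

The expressions (14) for $E$ and $E'$ first differ at some order $u^k$. The difference at that order is a nonzero constant $c$ times

- $\mathrm{ch}_{2m-1}$, if $k=2m-1$;
- $\omega\,\mathrm{ch}_{2m-1}$, if $k=2m$.

In the second case, the choice of $\gamma$ ensures that $m\ge2$ when $\chi\neq0$. Let $R_g$ be the potential $F_g$ with this class inserted.

Let $T$ and $T'$ be changes of times satisfying (2) for $E$ and $E'$ respectively. The second exists by sufficiency. For $U=T^{-1}\circ T'$ we get

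$$F_g\circ U=F_g+c\,u^kR_g+O(u^{k+1})\qquad\text{for all }g.$$

Call a vector field $A_j\mathbf s+v_j$, as in (1), a *field of degree $j$*. Suppose $U=\mathrm{id}+u^j\xi+O(u^{j+1})$ with $j<k$. Then $\xi F_g=0$ for all $g$. So we may replace $U$ by $\exp(-u^j\xi)\circ U$, which is $\mathrm{id}+O(u^{j+1})$.

Repeating this and dividing by $c$, we obtain a field $\xi$ of degree $k$ with

$$\xi F_g=R_g\qquad\text{for all }g.\tag{15}$$

**Step 2: genus zero.** Write $\mathbf s=\sum(s_n+s_n^\omega\,\omega)z^n$, and put

$$y(x)=-x+\sum_ns_n\frac{x^n}{n!}=\sum_n y_nx^n,\qquad w(x)=\sum_ns^\omega_n\frac{x^n}{n!}=\sum_n w_nx^n.$$

Let $x_0$ be the formal root of $y$. The potentials of a point in genus zero and one are $\frac12\int_0^{x_0}y^2dx$ and $-\frac1{24}\log(-y'(x_0))$ [IZ]. The genus-one potential of a point with $\lambda_1$ inserted is $x_0/24$. The terms with one $\omega$-insertion are obtained by differentiating in the direction $w$. Therefore

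$$F_0=\int_0^{x_0}yw\,dx,\qquad 24F_1=-\chi\log(-y'(x_0))+\frac{w(x_0)}{y'(x_0)}.$$

A general field of degree $k$ has the form

$$\dot y=rx^{k+1}+\sum_n\bigl(a_ny_nx^{n+k}+a'_nw_nx^{n+k+1}\bigr),$$

$$\dot w=r'x^k+\sum_n\bigl(c_ny_nx^{n+k-1}+c'_nw_nx^{n+k}\bigr),$$

with constants $r,r',a_n,a_n',c_n,c_n'$. Since $R_0=0$, equation (15) gives

$$\int_0^{x_0}(w\dot y+y\dot w)\,dx=0.$$

Restrict to polynomials $y,w$ of bounded degree, and eliminate $y_0$ using $y(x_0)=0$. The equation becomes a polynomial identity in $x_0$ and the remaining coefficients. So it holds with $x_0=1$, for all polynomials $y,w$ with $y(1)=0$.

We now separate its bihomogeneous parts in $(y,w)$.

- The linear parts give $r=r'=0$.
- The part quadratic in $w$, at $w=x^n$, gives $a'_n=0$.
- The part quadratic in $y$, at $y=x^i-x^j$, gives
 $$\frac{c_i}{2i+k}+\frac{c_j}{2j+k}=\frac{c_i+c_j}{i+j+k}.$$
 Writing $c_i=(2i+k)\varepsilon_i$, this says $(i-j)(\varepsilon_i-\varepsilon_j)=0$. So all $\varepsilon_i$ equal one constant $\varepsilon$.
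- The mixed part, at $y=x^i-1$ and $w=x^j$, gives
 $$\frac{a_i+c'_j}{i+j+k+1}=\frac{a_0+c'_j}{j+k+1}=:\nu_j.$$
 Thus $a_i-a_0=i\nu_j$. So all $\nu_j$ equal one constant $\nu$, and $c'_j=(j+k+1)\nu-a_0$.

Therefore

$$\dot y=\nu x^{k+1}y'+a_0x^ky,\qquad\dot w=\nu(x^{k+1}w)'-a_0x^kw+\varepsilon\bigl(2x^ky'+kx^{k-1}y\bigr).\tag{16}$$

**Step 3: genus one.** Under (16) we have $\dot x_0=-\nu x_0^{k+1}$. Substituting into the formula for $F_1$ gives

$$24\,\xi F_1=x_0^k\Bigl(2\varepsilon-(k+1)\chi\nu-\chi a_0-2a_0\frac{w(x_0)}{y'(x_0)}\Bigr).\tag{17}$$

In genus one, $\lambda_1\mathrm{ch}_{2m-1}=0$. So $R_1$ is independent of $w$, and $R_1=0$ when $k$ is even. In both cases $a_0=0$.

**Step 4: odd $k$.** Each $F_g$ is the sum of a part independent of $w$ and a part linear in $w$. The linear part is the same for all curves, and it is all of $F_g$ when $\chi=0$.

By Theorem V for an elliptic curve, the linear part is annihilated by the field

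$$\dot y=x^{k+1}y',\qquad\dot w=(x^{k+1}w)'.\tag{18}$$

It follows from (16), with $a_0=0$, that $\xi F_g$ is independent of $w$ for every $g$.

Let $k=2m-1$ and $g=m+1$. The coefficient of $s_1^\omega$ in $R_g$ is

$$(-1)^g(2g-2)\int_{\overline{\mathcal M}_g}\lambda_g\mathrm{ch}_{2g-3}.$$

This is nonzero by (12), which contradicts (15).

**Step 5: even $k$.** Let $k=2m$. Then (17) gives $2\varepsilon=(k+1)\chi\nu$. So $\xi=\nu\xi_k$, where for $j\ge-1$ the field $\xi_j$ is

$$\dot y=vy',\qquad\dot w=(vw)'+\chi\bigl(v'y'+\tfrac12v''y\bigr),\qquad v=x^{j+1}.$$

By (12), $R_{m+1}(0)\ne0$. Hence $\nu\ne0$ and $\xi_kF_{m+1}\neq0$.

If $\chi=0$, then $\xi_k$ is the field (18), which annihilates every $F_g$. This is a contradiction.

If $\chi\ne0$, then $m\ge2$. The class $\lambda_2\mathrm{ch}_{2m-1}$ then vanishes on $\overline{\mathcal M}_2$ for dimension reasons. So $R_2=0$, and $\xi_kF_2=0$.

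The string equation says $\xi_{-1}F_2=0$. The commutator of $\xi_{-1}$ and $\xi_j$ is $\pm(j+1)\xi_{j-1}$. By descending induction, $\xi_2F_2=0$.

At $\mathbf s=0$ we have $y=-x$ and $w=0$. There $\xi_2$ is given by $\dot y=-x^3$ and $\dot w=-6\chi x^2$. By (13),

$$(\xi_2F_2)(0)=-6\langle\tau_3(1)\rangle_{2,0}-12\chi\langle\tau_2(\omega)\rangle_{2,0}=\frac{6\chi}{480}-\frac{84\chi}{5760}=-\frac{\chi}{480}\ne0 .$$

This last contradiction proves Theorem B. ∎
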